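\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tG}{{\tilde\Gamma}}
\newcommand{\tw}{\mathrm{tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Folds and Flips in Deformation Quantization\\ of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li-Bland and \v{S}evera quantized moduli spaces of flat connections using a
Drinfeld associator and a decomposition of the surface into disks. Pulmann proved
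that, after a twist, their star product depends only on a uni-trivalent spine, that
flips act by the twisted associator, and that the resulting isomorphisms do not
depend on the sequence of flips. We give a short proof of this theorem, for all
associators and all connected Lie groups. It uses neither the Kontsevich integral
nor a presentation of the Ptolemy groupoid.
\end{abstract}

\tableofcontents

\section{Introduction}
The moduli space of flat connections on a surface with boundary is assembled from
copies of the structure group by fusion and reduction. Li-Bland and \v{S}evera
\cite{LBS15} quantized both operations, and obtained a star product for each way of
assembling the surface. Pulmann \cite[Thms.~4.12 and~4.14]{Pul26}, extending his
thesis \cite{Pul21}, determined how these products are related. If fusion is twisted
by the square root of a certain element $a$, the product depends only on a
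uni-trivalent spine $\Gamma$. A flip of the spine acts by the twisted associator
$\Phi^{\sqrt a}$, and flips compose to well-defined isomorphisms with
\begin{equation}\label{eq:coherent}
 \Psi_{\Gamma'\to\Gamma''}\circ\Psi_{\Gamma\to\Gamma'}=\Psi_{\Gamma\to\Gamma''}.
\end{equation}

The proof in \cite{Pul26} has two parts. The star products are compared by evaluating
Kontsevich integrals of tangles, which first requires reflection, cabling and twisting
formulas for arbitrary associators. Then \eqref{eq:coherent} is checked on a
presentation of the Ptolemy groupoid, which comes from Penner's cell decomposition of
decorated Teichm\"uller space \cite{Pen12}. A second route \cite{KKMP26} identifies the
algebras with those of factorization homology. It shows that they are isomorphic, but
without the explicit formulas.

We prove the explicit theorem from the fact that $C^\infty(G)$ is a \emph{commutative}
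algebra in a Drinfeld category, so that joining two parallel edges is an algebra
morphism. This fact replaces both parts.

First, all the auxiliary choices on a given spine are related by one move, the
\emph{fold}. A fold is an algebra morphism by construction, so the star products on its
two sides need not be computed. It contains a single associator, which reduces to $a$,
and one contraction of the pentagon equation shows that the twist cancels it.

Second, we cut the surface into disks once and for all. Joining the strands of $\Gamma$
along each cut gives an isomorphism $\rho_\Gamma$ onto one fixed algebra. It is
invariant under isotopy, because an isotopy of $\Gamma$ across the cuts is a sequence of
folds. We put $\Psi_{\Gamma\to\Gamma'}=\rho_{\Gamma'}^{-1}\rho_\Gamma$, and
\eqref{eq:coherent} holds with no relations to check. A flip can be carried out inside
one disk, where its action is read off directly.

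Beyond the construction of the star products, the proof needs only coherence for
(braided) monoidal categories and general position for a graph and a family of arcs.

\subsection{Acknowledgement of earlier ideas}
The statements, the twisted fusion and the two moves which the fold unifies are
Pulmann's; no result of \cite{Pul26} is assumed. The commutativity of $C^\infty(G)$ is
from \cite{LBS15}. Morphisms of the kind in Proposition~\ref{prop:moves} underlie the
functoriality theorem of \cite{LBS19} for embeddings compatible with skeleta.
Evaluating a graph disk by disk, and checking what happens when it crosses a cut, is a
standard method for string-nets and skein algebras, see \cite{Kir11,RS02}. Folds of
graphs are due to Stallings \cite{Sta83}. The symmetries of $a$ and its value on
invariants are known \cite{LM97,Dan10,Pul26}, and contracting the pentagon with
antipodes is a familiar device for quasi-Hopf algebras \cite{Dri89,HN99}. Our
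contribution is to implement the moves by folds and to construct the maps $\rho_\Gamma$.

\section{Background}
\subsection{Associators}
Let $G$ be a connected Lie group, $U$ the complexified enveloping algebra of its Lie
algebra $\g$, and $t=\sum t^{ij}\xi_i\otimes\xi_j\in(\operatorname{Sym}^2\g)^\g$. On
$U^{\otimes n}[[\hbar]]$ we write $S$ for the antipode applied to every factor, and
$x\mapsto\bar x$ for the substitution $\hbar\mapsto-\hbar$, which amounts to replacing
$t$ by $-t$.

We work with spaces carrying several commuting actions of $\g$, called \emph{slots}. A
set of slots is again a slot, via the diagonal action, and juxtaposition denotes
disjoint union. For $x\in U^{\otimes n}[[\hbar]]$, the operator $x_{A_1,\dots,A_n}$ lets
the $i$-th factor of $x$ act in the slot $A_i$. If $x$ is $\g$-invariant, this operator
commutes with every slot which contains, or is disjoint from, $A_1\cdots A_n$. Moreover,
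\begin{equation}\label{eq:transfer}
 u_Af=(Su)_Bf\qquad\text{if $u\in U$ and $f$ is $AB$-invariant.}
\end{equation}

\begin{definition}[\cite{Dri90}]
A \emph{Drinfeld associator} is the exponential $\Phi(X,Y)$ of a Lie series without
linear term, such that $\Phi(Y,X)=\Phi(X,Y)^{-1}$ and such that
$\Phi=\Phi(\hbar t_{1,2},\hbar t_{2,3})$ and $R=e^{\hbar t/2}$ universally satisfy
\begin{align}
 \Phi_{2,3,4}\,\Phi_{1,23,4}\,\Phi_{1,2,3}&=\Phi_{1,2,34}\,\Phi_{12,3,4},
 \label{eq:pentagon}\\
 \Phi_{3,1,2}\,R_{1,3}\,\Phi_{1,3,2}^{-1}\,R_{2,3}\,\Phi_{1,2,3}&=R_{12,3}.
 \label{eq:hexagon}
\end{align}
\end{definition}

The map $S$ fixes each $t_{i,j}$ and reverses products, so $S\Phi=\bar\Phi^{-1}$ and
$SR=\bar R^{-1}$. Let $c=\frac\hbar2\sum t^{ij}\xi_i\xi_j$ be the Casimir element. Then
$\hbar t_{A,B}=c_{AB}-c_A-c_B$, and central summands drop out of commutators, so
\begin{equation}\label{eq:casimir}
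 \Phi_{A,B,C}=\Phi(c_{AB},c_{BC}),\qquad\text{while}\quad
 c_A=c_B\ \text{ on $AB$-invariants.}
\end{equation}
This is the cyclic symmetry of framed chord diagrams, see e.g.\ \cite{Sin26}. We also have
\begin{equation}\label{eq:trivial}
 \Phi_{A,B,C}f=f\qquad\text{if $f$ is invariant under one of $A$, $B$, $C$, $ABC$.}
\end{equation}
In the first three cases one argument of $\Phi(\hbar t_{A,B},\hbar t_{B,C})$ vanishes. In
the last case (cf.\ \cite[Eq.~10.1]{Oht01}) the operators $c_{AB}=c_C$ and $c_{BC}=c_A$
commute.

\subsection{Fusion and twisted fusion}
\begin{definition}
A \emph{bracketed graph} $\tG$ is a finite graph in which every vertex has a sign and is
either internal or external, every edge joins vertices of opposite signs, and the
half-edges at every vertex are arranged in a fully bracketed word. We view this word as a
planar rooted binary tree. A \emph{leg} is an edge of this tree ending in a leaf.
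\end{definition}
Assign a variable in $G$ to each edge. Its positive end acts on it by left translations
and its negative end by inverse right translations, so every half-edge is a slot of
$C^\infty(G^{\mathrm{edges}})[[\hbar]]$. Let $\A_\tG$ be the subspace of functions
invariant at each internal vertex. \emph{Operators attached to a negative vertex are
always barred.} The star product of \cite{LBS15} is
\begin{equation}\label{eq:star}
 f\star g=m_0\Bigl(\prod_{(AB)}J_{A,B,A',B'}\,(f\otimes g)\Bigr),\qquad
 J=\Phi_{13,2,4}\,\Phi_{1,3,2}^{-1}\,R_{2,3}\,\Phi_{1,2,3}\,\Phi_{12,3,4}^{-1}.
\end{equation}
Here $m_0$ is the pointwise product, primes mark the slots of $g$, and $(AB)$ runs over all
brackets at all vertices, outer brackets acting first. It makes $\A_\tG$ an associative
algebra in the Drinfeld category of the actions at the external vertices
\cite[Prop.~1, Thm.~2]{LBS15}. All maps below commute with these actions and fix $1$.

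Write $\Phi=\sum\phi^1\otimes\phi^2\otimes\phi^3$ and
$\Phi^{-1}=\sum\psi^1\otimes\psi^2\otimes\psi^3$, and put
\begin{equation}\label{eq:a}
 a=\sum S(\psi^1)\psi^2\otimes\psi^3,\qquad \nu^{-1}=\sum\phi^1S(\phi^2)\phi^3 .
\end{equation}
These elements\footnote{In \cite{Pul26}, $\nu^{-1}$ and $a$ are the values of a zigzag and
of a doubled cap. The latter is the rebracketing $\Phi_{1,2,3}^{-1}\Phi_{0,1,23}$ from
$(01)(23)$ to $0((12)3)$, followed by pairing $1$ with $2$ and $0$ with $3$. The pairing is
invariant, so $\Phi_{0,1,23}$ drops out as in \eqref{eq:trivial}, leaving \eqref{eq:a}. By
Proposition~\ref{prop:a}(1), the order and orientation of the two strands play no role.}
are invariant and equal to $1$ modulo $\hbar^2$. Also $a_{A,B}=1$ if $A$ or $B$ acts trivially.

\begin{definition}[{\cite[Def.~4.6]{Pul26}}]
The \emph{twisted} algebra $\A^\tw_\tG$ is defined by \eqref{eq:star} with $J$ replaced by
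$a^{1/2}_{13,24}\,J\,a^{-1/2}_{1,2}a^{-1/2}_{3,4}$.
\end{definition}
By equivariance of the product, twisting the fusion at $(AB)$ conjugates the product by
$a_{A,B}^{1/2}$, and this operator commutes with all later fusions. Hence we have an algebra
isomorphism
\begin{equation}\label{eq:Theta}
 \Theta_\tG^{1/2}\colon\A_\tG\to\A_\tG^\tw,\qquad \Theta_\tG=\prod_{(AB)}a_{A,B}.
\end{equation}
The factors of $\Theta_\tG$ commute, since any two brackets are nested or disjoint.

\begin{remark}\label{rem:prune}
If an edge ends at a univalent internal vertex, the functions do not depend on its
variable. Both its slots then act trivially, and erasing it changes neither the products,
nor $\Theta$, nor any associator.
\end{remark}

\subsection{Spines}
Let $\Sigma$ be a compact oriented surface with no closed components, and let
$V=V_+\sqcup V_-\subset\partial\Sigma$ be a finite, possibly empty, set of marked points. We
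discard disks with fewer than two marked points, whose moduli space is a point. Let $M$ be
the moduli space of flat $G$-connections framed at $V$. On components without marked points,
functions on $M$ are conjugation-invariant smooth functions of the holonomies.

\begin{definition}
A \emph{uni-trivalent spine} $\Gamma$ is an isotopy class of embedded graphs onto which
$\Sigma$ deformation retracts, with univalent vertices at $V$ and trivalent vertices, called
\emph{nodes}, in the interior.

A \emph{decoration} of $\Gamma$ is a finite set of \emph{break points} on its edges, together
with a sign on each of the \emph{pieces} into which they cut $\Gamma$. Each piece must be a
tree with at most one marked point. The sign must change at each break point and agree with the
signs of the marked points.
\end{definition}
Decorated spines are the Li-Bland--\v{S}evera spines of \cite[Def.~4.10]{Pul26}. A decorated
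spine gives a bracketed graph $\tG$ whose vertices are the pieces and whose edges are the break
points. A piece with a marked point is external and is rooted at that point. The other pieces
are internal, and we attach a root anywhere (see Proposition~\ref{prop:root}). Leaves are read
in one rotational direction at positive pieces and in the other at negative ones, so that
parallel edges occur in the same order at both ends.

Trivializing a flat connection over each piece gives an element of $G$ for each break point.
In this way we identify every $\A_\tG$ with $C^\infty(M)[[\hbar]]$ as a vector space.

\section{Local moves}
\subsection{Contracting the associator}
The following proposition contains everything we need to know about $a$.

\begin{proposition}\label{prop:a}
\begin{enumerate}
\item[\upshape(1)] $a=a_{2,1}=Sa$.
\item[\upshape(2)] If $f$ is $01$-invariant, then
\[ \bar\Phi_{0,1,2}f=a_{1,2}f,\qquad a_{0,1}f=\bar a_{0,1}f=\nu_0^{-1}f,\qquad
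   \bar a_{0,12}f=a_{1,2}^{-1}\,\bar a_{0,1}f. \]
\item[\upshape(3)] On $123$-invariants, $a_{1,2}\,a_{12,3}=a_{2,3}\,a_{1,23}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\bar\Phi=S\Phi^{-1}$, rule \eqref{eq:transfer} gives $\bar\Phi_{0,1,2}f=(Sa)_{1,2}f$ for
$01$-invariant $f$. Take for $f$ the class of $1$ in $U^{\otimes4}$ modulo the left ideal
generated by the diagonal copies of $\g$ in the slots $01$ and $23$. By \eqref{eq:casimir},
$\bar\Phi_{0,1,2}$, $\bar\Phi_{3,2,1}$ and $\bar\Phi_{1,0,3}$ agree on $0123$-invariants. Thus
\[ (Sa)_{1,2}f=(Sa)_{2,1}f=(Sa)_{0,3}f=a_{1,2}f. \]
The map $x\mapsto x_{1,2}f$ is injective by the Poincar\'e--Birkhoff--Witt theorem. This proves
(1) and the first formula of (2).

Now write the pentagon as
$\Phi_{1,23,4}\Phi_{1,2,3}=\Phi_{2,3,4}^{-1}\Phi_{1,2,34}\Phi_{12,3,4}$ and apply the map
$x\otimes y\otimes z\otimes w\mapsto xS(y)z\otimes w$. The factors $\Phi_{1,23,4}$ and
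$\Phi_{12,3,4}$ disappear by the antipode axiom. What remains is
$\nu^{-1}\otimes1=\sum(\phi^1S(\phi^2)\otimes1)\,a\,\Delta(\phi^3)$. Since $a$ is invariant,
\begin{equation}\label{eq:key}
 r\,a=\nu^{-1}\otimes1,\qquad\text{where}\quad
 r=\sum\bigl(\phi^1S(\phi^2)\otimes1\bigr)\Delta(\phi^3).
\end{equation}
From $\bar\Phi^{-1}=S\Phi$ we get $\bar a=\sum\phi^1S(\phi^2)\otimes S(\phi^3)$. So, by
\eqref{eq:transfer},
\[ \bar a_{1,3}f=r_{1,2}f\ \text{ if $f$ is $123$-invariant},\qquad
   \bar a_{0,12}f=(Sr)_{1,2}f\ \text{ if $f$ is $01$-invariant}. \]
The first equation and \eqref{eq:key} give
\begin{equation}\label{eq:three}
 \bar a_{1,3}\,a_{1,2}=\nu_1^{-1}\quad\text{on $123$-invariants}.
\end{equation}
Letting slot $3$ or slot $2$ act trivially, we obtain the middle formula of (2). The second
equation then gives
$\bar a_{0,12}f=a_{1,2}^{-1}(S\nu^{-1})_1f=a_{1,2}^{-1}\nu_0^{-1}f=a_{1,2}^{-1}\bar a_{0,1}f$.

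For (3), note that $a_{12,3}=\nu_3^{-1}$ and $a_{1,23}=\nu_1^{-1}$ by (1) and (2). By
\eqref{eq:three}, and the same with $1$ and $3$ exchanged, multiplication by $\bar a_{1,3}$ turns
both sides of (3) into $\nu_1^{-1}\nu_3^{-1}$.
\end{proof}

\subsection{Flips, bridges and joins}
Replacing a subword $(AB)C$ by $A(BC)$ is a \emph{flip} of the tree at a vertex. The operator
$\Phi_{A,B,C}$ is an isomorphism between the two untwisted algebras \cite[Thm.~2.1]{LBS19}: both
sides of the required identity are the parenthesized braid shuffling $ABC$ with $A'B'C'$.

\begin{proposition}\label{prop:root}
The product $\star$ and the operator $\Theta$ do not depend on the position of the root at an
internal vertex.
\end{proposition}
\begin{proof}
As the root travels around the tree, the whole word changes by steps $(AB)C\leftrightarrow A(BC)$
and $AB\leftrightarrow BA$. These preserve $\Theta$, by parts (3) and (1) of
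Proposition~\ref{prop:a}. The first step preserves $\star$, as its isomorphism is the identity by
\eqref{eq:trivial}. The second only affects the outermost $J$, which acts on a vector $x$ that is
$12$- and $34$-invariant. By \eqref{eq:trivial} and \eqref{eq:hexagon},
\[ Jx=R_{1,3}^{-1}\Phi_{3,1,2}^{-1}R_{12,3}\,x=e^{(c_1+c_3-c_{13})/2}\,\Phi(c_{12},c_{13})\,x. \]
By \eqref{eq:casimir}, this is unchanged when we exchange $1$ with $2$ and $3$ with $4$.
\end{proof}

From now on only external vertices have roots, and a root counts as a leaf. Let $T$ and $T'$ be two
trees at a vertex with the same cyclically ordered leaves. Using one leaf as the root, Mac Lane's
coherence theorem \cite{Mac63} says that all sequences of flips from $T$ to $T'$ give the same
operator $\Phi_{T\to T'}$. At an internal vertex it does not matter which leaf is used. Indeed, by
\eqref{eq:casimir} the flip of a tree edge $e$ into $e'$ acts by $\Phi(c_e,c_{e'})$, where $c_e$ is
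the Casimir of the leaves on either side of $e$.

\begin{proposition}\label{prop:moves}
The following changes of a bracketed graph induce morphisms of untwisted algebras.
\begin{itemize}
\item \textbf{bridge:} Merge two vertices of the same sign, at least one of them internal, by
connecting their trees with a new tree edge. The morphism is the inclusion.
\item \textbf{join:} Replace two edges which form the bracket $(e_1e_2)$ at both ends by one edge
$e$. The morphism is the restriction $\delta$ to the locus where their variables are equal.
\end{itemize}
\end{proposition}
\begin{proof}
Root the internal vertex at the foot of the bridge, and let $B$ be its word. The bridge replaces a
subword $A$ of the other vertex by $(AB)$ or $(BA)$. Both $f$ and $g$ are $B$-invariant and outer
brackets act first. So the new factor in \eqref{eq:star} is trivial and the others are unchanged.

Let $\delta$ set $k$ edge variables equal, and let $x_\pm$ be the action of an invariant
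$x\in U^{\otimes k}[[\hbar]]$ at their positive or negative ends. Since $x$ commutes with the
diagonal of $G^k$,
\begin{equation}\label{eq:edge}
 \delta\circ x_+=\delta\circ(Sx)_-\,.
\end{equation}
If $x$ is a product of associators and factors $R$, then $Sx=\bar x^{-1}$, and so
\begin{equation}\label{eq:absorb}
 \delta\circ x_+\,\bar x_-=\delta .
\end{equation}
Apply this with $x=J$ to the four variables of $f\otimes g$ belonging to $e_1$ and $e_2$. It removes
the factors of the two brackets $(e_1e_2)$ from $\delta(f\star g)$. The remaining factors involve
$e_1,e_2$ only through the diagonal slots $e_1e_2$, which $\delta$ intertwines with the slots of
$e$. Hence $\delta(f\star g)=\delta f\star\delta g$.
\end{proof}

\section{Spines and quantizations}
\subsection{Folds}
\begin{definition}
Let $\tG$ and $\tG'$ be two decorations of a spine. We call $\tG'$ a \emph{fold} of $\tG$ if either
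\begin{itemize}
\item two break points $e_1,e_2$ next to a node, on two of its branches, are replaced by one break
point $e$ next to it on the third branch, or
\item two consecutive break points $e_1,e_2$ on an edge are deleted.
\end{itemize}
\end{definition}
In both cases $(e_1e_2)$ is a bracket at a vertex $u$ of $\tG$. The vertices $w_1,w_2$ at the other
ends of $e_1,e_2$ become one piece of $\tG'$. So they are distinct, and one of them, say $w_1$, is
internal. The fold is therefore the composite of three moves:
\[
\begin{tikzpicture}[thick,scale=1.05]
\begin{scope}
 \draw[dashed,thin] (0,-.6)--(0,.6);
 \draw (-.9,0)--(-.5,0)--(0,.35)--(1,.35) (-.5,0)--(0,-.35)--(1,-.35);
 \node at (-.65,.25) {\small$u$};
 \node at (.65,.56) {\small$w_1$};
 \node at (.65,-.58) {\small$w_2$};
\end{scope}
\draw[->,thin] (1.3,0)--node[above]{\scriptsize bridge}(2.2,0);
\begin{scope}[xshift=3.4cm]
 \draw[dashed,thin] (0,-.6)--(0,.6);
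 \draw (-.9,0)--(-.5,0)--(0,.35)--(1,.35) (-.5,0)--(0,-.35)--(1,-.35) (.5,.35)--(.5,-.35);
\end{scope}
\draw[->,thin] (4.7,0)--node[above]{\scriptsize flip}(5.6,0);
\begin{scope}[xshift=6.8cm]
 \draw[dashed,thin] (0,-.6)--(0,.6);
 \draw (-.9,0)--(-.5,0)--(0,.35)--(.35,0)--(.65,0)--(1,.35)
       (-.5,0)--(0,-.35)--(.35,0) (.65,0)--(1,-.35);
\end{scope}
\draw[->,thin] (8.1,0)--node[above]{\scriptsize join}(9,0);
\begin{scope}[xshift=10.2cm]
 \draw[dashed,thin] (0,-.6)--(0,.6);
 \draw (-.9,0)--(.65,0)--(1,.35) (.65,0)--(1,-.35);
\end{scope}
\end{tikzpicture}
\]
The break points lie on the dashed line. In the second case the leftmost branch is absent, $u$
becomes univalent, and we erase $e$ by Remark~\ref{rem:prune}. By Proposition~\ref{prop:moves} we
get an algebra morphism $F\colon\A_\tG\to\A_{\tG'}$.

\begin{proposition}\label{prop:fold}
Let $a_u$ be the factor of $\Theta_\tG$ belonging to the bracket $(e_1e_2)$ at $u$. As operators on
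$C^\infty(M)[[\hbar]]$, we have $F=a_u$ and $\Theta_{\tG'}=a_u^{-2}\,\Theta_\tG$. Consequently
\begin{equation}\label{eq:fold}
 F=\Theta_{\tG'}^{-1/2}\,\Theta_\tG^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
Take $u$ positive; the other case follows by replacing $t$ with $-t$. Let $1,2$ be the ends of
$e_1,e_2$ at $w_1,w_2$, and write the word of $w_1$ as $(01)$. The three moves replace the letter $2$
in the word of $w_2$ by $((01)2)$, then by $(0(12))$, then by $(0e)$. (The mirror order gives the same
operators, because $\Phi_{2,1,0}^{-1}=\Phi_{0,1,2}$ and $a$ is symmetric.) The map $\delta$ is the
identity on functions on $M$, as it only fixes the gauge at $w_1$. Every $f\in\A_\tG$ is
$01$-invariant, so Proposition~\ref{prop:a} and \eqref{eq:edge} give
\[ Ff=\delta\,\bar\Phi_{0,1,2}f=\delta\,a_{1,2}f=\delta\,a_uf. \]

The fold removes the brackets $(e_1e_2)$ at $u$ and $(01)$ at $w_1$, and creates the bracket $(0e)$.
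The other brackets give the same operators before and after, since the slot $012$ acts as the slot
$2$ on $01$-invariants. The new factor is
\[ \bar a_{0,e}\,\delta f=\delta\,\bar a_{0,12}f=\delta\,a_{1,2}^{-1}\,\bar a_{0,1}f
   =\delta\,a_u^{-1}\,\bar a_{0,1}f, \]
and it replaces $a_u\,\bar a_{0,1}$. Thus $\Theta_{\tG'}=a_u^{-2}\Theta_\tG$. Since $a_u$ commutes with
$\Theta_\tG$, we may take square roots.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.12]{Pul26}}]\label{thm:spine}
The twisted star product on $C^\infty(M)[[\hbar]]$ is the same for all decorations of a uni-trivalent
spine $\Gamma$. We denote the resulting algebra by $\A^\tw_\Gamma$.
\end{theorem}
\begin{proof}
For a fold, $\Theta_{\tG'}^{1/2}F\,\Theta_\tG^{-1/2}$ is a morphism of twisted algebras by
\eqref{eq:Theta}, and it is the identity by \eqref{eq:fold}. It remains to connect any two decorations
by folds and their inverses. We can always add a pair of break points to an edge. Once each edge at a
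node has at least four break points, we can fold there, which changes the sign of that node and of no
other. So we can make the signs of all nodes agree. The numbers of break points on each edge then have
the same parity, and adding pairs makes them equal.
\end{proof}

\subsection{Cutting the surface}
Fix one decorated spine $\tG_0$ with at least three break points on each edge, so that each of its
components has internal pieces of both signs. View $\Sigma$ as a thickening of $\tG_0$, and cut it
along a transverse arc at each break point. This gives one disk for each piece of $\tG_0$, and we give
the disk the sign of that piece.

Put any uni-trivalent spine $\Gamma$ in a position transverse to the arcs. Its intersections with the
arcs and the signs of the disks form a decoration $\tG$, because a spine has no cycle inside a disk.
Every arc meets $\Gamma$: it is crossed by a reduced loop or a reduced path between marked points in
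$\tG_0$, hence by everything homotopic to that loop or path.

\begin{definition}
The algebra morphism $\pi_\tG\colon\A_\tG\to\A_{\tG_0}$ is defined as follows. Choose a bracketing of
the break points of $\tG$ along each arc. Then
\begin{enumerate}
\item in each disk, bridge the pieces of $\tG$ into one planar tree;
\item flip this tree into the corresponding piece of $\tG_0$, with each leaf replaced by the bracketed
word of its arc;
\item join the edges along each arc.
\end{enumerate}
\end{definition}
Modulo $\hbar$, this map gives each break point the variable of the arc on which it lies, and so it is
the identity of $C^\infty(M)$. Hence $\pi_\tG$ is an isomorphism.

\begin{proposition}\label{prop:choices}
The map $\pi_\tG$ does not depend on the bracketings or on the bridges.
\end{proposition}
\begin{proof}
A change of bracketing along an arc inserts an operator $x_+\bar x_-$ just before the joins, which absorb
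it by \eqref{eq:absorb}.

Let $T,T'$ be two ways of bridging the pieces in a disk, and let $f\in\A_\tG$. We show
$\Phi_{T\to T'}f=f$ by induction on the number of pieces. The leaves on a rootless side of a bridge form a
union of internal pieces, so $f$ is invariant under them. Sliding the foot of a bridge past a trivalent
point of the tree is a flip with that bridge as one of its four branches. By \eqref{eq:trivial}, it fixes
$f$.

If there are at least two pieces, then by planarity some internal piece $p$ has consecutive leaves. All
bridges ending on $p$ do so on the side facing the other pieces. Slide their feet along $p$ and onto one
another until only one foot is left on $p$, and slide that foot to the first leg of $p$. Now $p$ is the
same branch in both trees, and the flips between them may treat it as a single leaf. This leaf acts
trivially on $f$, so we can erase it and apply the induction hypothesis.
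\end{proof}

We will use the following observation twice. A flip of a tree edge acts on $f$ in the same way before and
after we add bridges away from that edge, because these bridges add only invariant slots to its rootless
branches.

\begin{proposition}\label{prop:isotopy}
The algebra isomorphism
\[ \rho_\Gamma=\pi_\tG\circ\Theta_\tG^{-1/2}\colon\A_\Gamma^\tw\to\A_{\tG_0} \]
depends only on the isotopy class of $\Gamma$.
\end{proposition}
\begin{proof}
During a generic isotopy, the position of $\Gamma$ relative to the arcs changes at finitely many moments,
when an edge is tangent to an arc or a node crosses an arc. A crossing which removes three intersection
points is the composite of one which replaces two by one and of a tangency. So it suffices to treat a fold
$F$ from $\tG$ to $\tG'$ in which $e_1,e_2$ are neighbours on an arc. By \eqref{eq:fold}, we must show
$\pi_\tG=\pi_{\tG'}\circ F$.

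In the case of a tangency we keep the edge $e$ in $\tG'$, which changes nothing by
Remark~\ref{rem:prune}. Compute $\pi_{\tG'}$ with bridges that avoid the leg of $e$ at the merged vertex,
and precompose with $F$. The join in $F$ can be postponed to the end, since it intertwines the slots
$e_1e_2$ with those of $e$. The flip in $F$ can be postponed until all bridges are drawn, by the
observation above. The composite now consists of bridges, then flips, then joins, with $(e_1e_2)$ in place
of $e$ in the bracketing of the arc. By Proposition~\ref{prop:choices} it equals $\pi_\tG$.
\end{proof}

\subsection{Flips of spines}
Let $e$ be an edge of $\Gamma$ joining two distinct nodes, and let $\Gamma_e$ be the flipped spine. Number
the four half-edges adjacent to $e$ cyclically, so that $e$ separates $1,2$ from $3,4$. After contracting
$e$, they are slots, and functions on $M$ are $1234$-invariant. Invariant operators in these slots
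therefore act on $C^\infty(M)[[\hbar]]$. In a decoration with no break point on $e$, the slot of a rootless
branch is the set of leaves of that branch.

\begin{theorem}[{\cite[Thm.~4.14, Cor.~4.15]{Pul26}}]\label{thm:flips}
The algebra isomorphisms
\[ \Psi_{\Gamma\to\Gamma'}=\rho_{\Gamma'}^{-1}\circ\rho_\Gamma\colon\A^\tw_\Gamma\to\A^\tw_{\Gamma'} \]
satisfy \eqref{eq:coherent}, and $\Psi_{\Gamma\to\Gamma_e}$ is the action of the twisted associator
\[ \Phi^{\sqrt a}=a_{1,23}^{1/2}\,a_{2,3}^{1/2}\,\Phi_{1,2,3}\,a_{1,2}^{-1/2}\,a_{12,3}^{-1/2}. \]
In particular, the product of the twisted associators along any sequence of flips from $\Gamma$ to
$\Gamma'$ equals $\Psi_{\Gamma\to\Gamma'}$.
\end{theorem}
\begin{proof}
Equation \eqref{eq:coherent} is immediate. By Proposition~\ref{prop:isotopy}, we may shrink $e$, move it
into a positive disk without a marked point, and flip it there. The two decorated spines differ by a flip
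inside one internal piece, which we root in branch $4$. Using the same bridges for both, away from $e$, we
get $\pi_\tG=\pi_{\tG_e}\circ\Phi_{1,2,3}$. Therefore
\[ \Psi_{\Gamma\to\Gamma_e}=\Theta_{\tG_e}^{1/2}\,\Phi_{1,2,3}\,\Theta_\tG^{-1/2}. \]
The factors from brackets common to $\tG$ and $\tG_e$ commute with $\Phi_{1,2,3}$ and cancel. The remaining
ones give $\Phi^{\sqrt a}$.
\end{proof}
Using a negative disk instead, we see that the barred version of $\Phi^{\sqrt a}$ is the same operator
$\Psi_{\Gamma\to\Gamma_e}$. We can now return to the original star products of \cite{LBS15}.

\begin{corollary}[{\cite[Cor.~4.17]{Pul26}}]
For arbitrary decorated spines, the maps
$\Theta_{\tG'}^{-1/2}\,\Psi_{\Gamma\to\Gamma'}\,\Theta_\tG^{1/2}\colon\A_\tG\to\A_{\tG'}$ are algebra
isomorphisms, closed under composition. A rebracketing acts by $\Phi$. A fold at a node acts by $a$, and
its inverse by $a^{-1}$. Deleting two consecutive break points acts by $\nu^{-1}$.
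\end{corollary}
\begin{proof}
The first two claims follow from \eqref{eq:Theta} and Theorem~\ref{thm:flips}. For a fold $\Psi$ is the
identity, so the map is $a_u$ by Proposition~\ref{prop:fold}. If $u$ is bivalent, then $a_u=\nu^{-1}$ by
Proposition~\ref{prop:a}(2).
\end{proof}

\subsection{Loose ends}
Any two uni-trivalent spines are related by some sequence of flips, see e.g.\ \cite{Hat91}. We did not need
this to construct $\Psi$, but together with Theorem~\ref{thm:flips} it shows that $\Psi$ does not depend on
$\tG_0$. Taking for $\tG_0$ a decoration of $\Gamma'$, we obtain
\[ \Psi_{\Gamma\to\Gamma'}=\Theta_{\tG_0}^{1/2}\circ\pi_\tG\circ\Theta_\tG^{-1/2}. \]
This computes the isomorphism from one picture of $\Gamma$ drawn on the thickening of $\Gamma'$, without
finding a sequence of flips between the two spines.

The paper \cite{Pul26} also constructs traces and proves formulas for the Kontsevich integral which are of
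independent interest. Those results are separate from the theorem proved here, and we do not treat them.

\end{document}
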